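\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fD}{\mathcal{D}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
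\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cliff}{\operatorname{Cliff}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\DD}{\operatorname{D}^{\operatorname{b}}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Kn\"orrer Periodicity and the $K$-theory of the Milnor Fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary real or complex hypersurface singularity in $n$ variables, we construct a map from the algebraic $K$-theory spectrum of its category of matrix factorizations to a topological $K$-theory spectrum built from its Milnor fibration. The map carries Kn\"orrer periodicity to Bott periodicity. With finite coefficients it is an isomorphism in all nonnegative degrees $i\ge n-2$, and this bound is optimal. As an application, we compute the algebraic $K$-groups of the category in degrees $i\ge n$, up to rational vector spaces. These results strengthen a theorem of M.~K.~Brown on Grothendieck groups.
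\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be $\R$ or $\C$, and let $Q=k\langle x_1,\dots,x_n\rangle$ be the ring of algebraic power series, i.e.\ the henselization of $k[x_1,\dots,x_n]$ at the origin. Throughout, $f$ is a nonzero element of the maximal ideal $\m$ of $Q$, for instance a polynomial without constant term. We compare two invariants of $f$: the dg category $\MF(Q,f)$ of matrix factorizations, and the Milnor fibration.

Kn\"orrer \cite{Kno} showed that, over $\C$, adding two squares in new variables to $f$ does not change its homotopy category of matrix factorizations. Brown found an $8$-periodic analogue for isolated real singularities. Building on work of Buchweitz-van Straten \cite{BvS}, he also defined a homomorphism from the Grothendieck group $K_0[\MF(k[x_1,\dots,x_n],f)]$ to the relative $K$-theory of a ball modulo the Milnor fiber. His main result is the following.

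\begin{thm}[\cite{Bro}]\label{brown}
Let $f$ be a complex polynomial that is quasi-homogeneous or has an isolated singularity, or a real quasi-homogeneous polynomial with nonempty negative Milnor fiber. Then this homomorphism carries the Kn\"orrer map to the Bott periodicity map of $KU$, respectively $KO$, followed by a Sebastiani-Thom map.
\end{thm}

Brown's homomorphism loses information. It is zero for complex isolated singularities in an odd number of variables. For the real polynomial $x_1^2+x_2^2+x_3^2$ it is zero for both real Milnor fibers, although the Grothendieck group is $\Z/2$. One would like a comparison that holds for every $f$ and in every degree, and that is an \emph{isomorphism}, so that the two periodicities are identified. We construct such a comparison and find the range in which it is an isomorphism.

The target has to involve the whole Milnor fibration. Write $\KK$ for $KU$ when $k=\C$, and for Atiyah's Real $K$-theory $KR$ when $k=\R$. For a small conjugation-invariant neighborhood $B$ of the origin in $\C^n$, set
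$$E_f=\{(x,\theta)\in B\times S^1 : \Re(\bar\theta f(x))>0\},\qquad V(f)=\colim_B\ \KK(B\times S^1,E_f).$$
The groups $V_i(f)=\pi_iV(f)$ are finitely generated and periodic in $i$, with period $2$ over $\C$ and $8$ over $\R$. They can be computed from the Milnor fiber by means of the monodromy when $k=\C$, and by means of two complex conjugations when $k=\R$ (Proposition~\ref{milnor}).

Call a nondegenerate quadratic form $q$ of positive rank \emph{admissible} if $k=\C$ and its rank is even, or if $k=\R$ and its signature is divisible by $8$. Such a form has a distinguished matrix factorization $X_q$ (Section~\ref{periodicity}). We write $K(\MF(f))$ for the connective algebraic $K$-theory spectrum of $\MF(Q,f)$; its $\pi_0$ is the Grothendieck group of the homotopy category.

\begin{thm}\label{thmA}
For every $f$ there is a map of spectra $\phi_f\colon K(\MF(f))\to V(f)$ that refines Brown's homomorphism and is compatible with tensor products. For every admissible $q$, the square
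$$\xymatrix{
K(\MF(f))\ar[r]^-{\phi_f}\ar[d]_{-\otimes X_q} & V(f)\ar[d]^{\textup{Bott}}\\
K(\MF(f\oplus q))\ar[r]^-{\phi_{f\oplus q}} & V(f\oplus q)
}$$
commutes up to homotopy, and both vertical maps are equivalences.
\end{thm}

Here $f\oplus q$ is the sum in disjoint sets of variables, and the map labeled ``Bott'' is multiplication by a family of Bott classes parametrized by $S^1$. The other two theorems concern the horizontal maps.

\begin{thm}\label{thmB}
For every $f$ and every integer $m\ge2$, the map
$$\phi_f\colon K_i(\MF(f);\Z/m)\to V_i(f;\Z/m)$$
is an isomorphism for $i\ge\max(n-2,0)$ and is injective for $i=n-3$. In particular, at each prime $\ell$ it induces an equivalence
$$L_{K(1)}K(\MF(f))\simeq V(f)^\wedge_\ell .$$
For each $n\ge3$, over $\R$ and over $\C$, there is an isolated singularity for which surjectivity fails in degree $n-3$.
\end{thm}

Thus, after $K(1)$-localization, all four arrows in Theorem~\ref{thmA} are equivalences, and Kn\"orrer periodicity becomes Bott periodicity.

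\begin{thm}\label{thmC}
Consider the integral map $\phi_f\colon K_i(\MF(f))\to V_i(f)$.
\begin{itemize}
\item[(a)] If $i\ge\max(n-3,0)$, its kernel is the maximal divisible subgroup and its cokernel is torsion free. If $n\le2$ and $i=0$, it is an isomorphism.
\item[(b)] If $i\ge n$, its image is the torsion subgroup of $V_i(f)$, and
$$K_i(\MF(f))\cong V_{i+1}(f;\Q/\Z)\oplus(\text{a $\Q$-vector space}).$$
For each $n\ge2$, both assertions fail in degree $n-1$ for $f=x_1\cdots x_n$.
\end{itemize}
\end{thm}

We do not determine the kernel and cokernel of $\phi_f$ in degrees below $n-3$.

Several earlier results are close to ours. Over $\C$, Shoemaker \cite{Sho} recently extended Theorem~\ref{brown} to Landau-Ginzburg models at the level of Grothendieck groups. He also uses the half-plane description of vanishing cycles. So the commutativity in degree zero for non-isolated complex singularities is not new. Brown-Dyckerhoff \cite{BD} computed the topological $K$-theory spectrum of \emph{graded} matrix factorizations of a quasi-homogeneous complex polynomial. With coefficients in a field of characteristic zero, the relation between matrix factorizations and vanishing cycles is due to Efimov \cite{Efi}, Blanc-Robalo-To\"en-Vezzosi \cite{BRTV} and P\u{a}durariu-Toda \cite{PT}. Spellmann-Young \cite{SY} proved a Real equivariant form of Kn\"orrer periodicity up to idempotent completion, and asked how it relates to $(1,1)$-periodicity in the $KR$-theory of the Milnor fiber. Theorem~\ref{thmA} answers this for algebraic $f$ when there is no additional group action.

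The deep input to Theorem~\ref{thmB} is the Quillen-Lichtenbaum theorem for smooth varieties, which we quote. Walker \cite{Wal} applied a theorem of this kind to an algebraic Milnor fiber, and Wei \cite{Wei} extended it to the $G$-theory of singular complex schemes. Tabuada \cite{Tab} computed the $K$-theory with finite coefficients of Kleinian singularities. Theorem~\ref{thmC} is analogous to results of Pedrini-Weibel \cite{PW} on smooth complex surfaces.

The key step in constructing $\phi_f$ is Lemma~\ref{kan}. It says that $K(Q/f)$ admits no nontrivial natural map to an invariant that vanishes for nonsingular $f$. Existence, uniqueness and multiplicativity of $\phi_f$ all follow from it. The lemma adapts an observation of Bhatt and Lurie, that connective $K$-theory is left Kan extended from smooth algebras (\cite{EHKSY} Appendix A).

\section{Kn\"orrer periodicity for arbitrary singularities}\label{ch1}

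In this section we prove that tensoring with $X_q$ is an equivalence, with no assumption on the singular locus of $f$. The ingredients are standard. Everything in this section also holds, with the same proofs, for $Q=k[[x_1,\dots,x_n]]$.

\subsection{Matrix factorization categories}\label{mf}

An object of $\MF(Q,f)$ is a finite free $\Z/2$-graded $Q$-module $P=P_0\oplus P_1$ with an odd endomorphism $d$ such that $d^2=f$. We write $d_1\colon P_1\to P_0$ and $d_0\colon P_0\to P_1$ for its components. The morphism complexes are the modules $\Hom_Q(P,P')$, with differential the graded commutator with $d$. The homotopy category is denoted $[\MF(Q,f)]$.

Set $R=Q/f$. Let $\fD(Q,f)$ be the category of bounded chain complexes $(E,d)$ of finite free $Q$-modules, equipped with an operator $h$ of degree $1$ such that $h^2=0$ and $dh+hd=f$. These are dg modules over the Koszul resolution of $R$. One may \emph{forget} $h$, or \emph{fold} $E$ into the matrix factorization $(E,d+h)$.

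\begin{thm}[\cite{Eis}, \cite{Buc}; in this form \cite{BRTV} Section 2]\label{fold}
Inverting the quasi-isomorphisms in $\fD(Q,f)$ yields $\DD(R)$, and forgetting $h$ corresponds to restriction of scalars to $Q$. Folding identifies $\MF(Q,f)$ with the quotient $\DD(R)/\Perf(R)$.
\end{thm}

In particular, $P$ is the folding of the complex $P_1\xrightarrow{d_1}P_0$ with $h=d_0$. This complex represents the maximal Cohen-Macaulay module $\coker(d_1)$.

Given $g\in k\langle y_1,\dots,y_r\rangle$, there is a tensor product
$$(E,h)\otimes(E',h')=(E\otimes E',\ h\otimes1+1\otimes h')\in\fD(k\langle x,y\rangle,f\oplus g).$$
Forgetting carries it to the tensor product of complexes, and folding carries it to the tensor product of matrix factorizations. All of these constructions commute with base change.

\begin{lem}\label{idem}
The category $[\MF(Q,f)]$ is idempotent complete.
\end{lem}

\begin{proof}
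The closed even endomorphisms of $P$ form a finite algebra over the henselian ring $Q$, so idempotents lift to it from any quotient. The image of a closed even idempotent is again a matrix factorization.
\end{proof}

\begin{rem}
If $f$ has an isolated singularity, Lemma~\ref{idem} and \cite{Dyc} Theorem 5.7 show that $\MF(Q,f)\simeq\MF(k[[x_1,\dots,x_n]],f)$. In that case the theorems of the introduction therefore apply to the formal power series ring as well.
\end{rem}

\subsection{Periodicity}\label{periodicity}

Let $q$ be admissible, and write $q=\sum_{j=1}^r a_jy_j^2$ with $a_j=\pm1$. The Clifford algebra $\cliff_k(q)$ has anticommuting odd generators $\gamma_j$ with $\gamma_j^2=a_j$. Admissibility implies that $\cliff_k(q)\cong\End_k(S)$ as graded algebras, for some $\Z/2$-graded vector space $S$ (\cite{Lam} Chapter V). Set
$$X_q=\Big(S\otimes_k k\langle y\rangle,\ \sum_j y_j\gamma_j\Big),\qquad Q''=k\langle x,y\rangle .$$

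\begin{thm}\label{knorrer}
The dg functor $-\otimes X_q\colon\MF(Q,f)\to\MF(Q'',f\oplus q)$ is a quasi-equivalence.
\end{thm}

\begin{proof}
We have
$$\Hom(P\otimes X_q,P'\otimes X_q)=\Hom(P,P')\otimes_Q\big(Q''\otimes_k\cliff_k(q)\big).$$
The differential on the second factor is the graded commutator with $\sum y_j\gamma_j$. In the basis of monomials in the $\gamma_j$, this is the Koszul differential of the sequence $(2a_jy_j)_j$. So the second factor is a finite resolution of $Q''/(y)=Q$. Filtering by Koszul degree shows that the augmentation to $\Hom(P,P')$ is a quasi-isomorphism. It is left inverse to $\alpha\mapsto\alpha\otimes1$, so the functor is quasi-fully faithful.

By Lemma~\ref{idem}, it remains to show that every object of the target is a summand of an object in the image. Let $M$ be a maximal Cohen-Macaulay module over $Q''/(f\oplus q)$. Since $f\ne0$, the sequence $y_1,\dots,y_r$ is regular on this ring, and hence on $M$. Differentiating $d^2=f\oplus q$ with respect to $y_j$ shows that $y_j$ acts as zero on $[\MF(Q'',f\oplus q)]$. Taking cones of the $y_j$ one at a time, we find that $M$ is a summand of $M/(y)M$ in this category.

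The module $M/(y)M$ is the external tensor product of a finite $R$-module with the residue field of $k\langle y\rangle/(q)$. The residue field is represented by the Koszul complex with $d=\sum y_j\iota_j$ and $h=\sum a_jy_j\,e_j\wedge-$, where $\iota_j$ denotes contraction. The operators $\iota_j+a_je_j\wedge-$ make the exterior algebra a graded $\cliff_k(q)$-module, which is a sum of copies of $S$ and its shift. So the residue field folds to a sum of copies of $X_q$ and $X_q[1]$. Thus $M/(y)M$ lies in the essential image.
\end{proof}

\section{Matrix factorizations and the $K$-theory of the Milnor fibration}\label{ch2}

We outline the construction. A matrix factorization gives a complex $P_1\to P_0$ that is exact away from $f=0$, and hence a class in $V_0(f)$. The same recipe defines a map of spectra $K(\DD(R))\to V(f)$. The difficulty is to make this map descend to the quotient by $\Perf(R)$, compatibly with products. We do so by treating all $f$ at once.

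Let $\fL$ be the category of pairs $(Q,f)$ as in the introduction, for all $n\ge1$. A morphism $(Q,f)\to(Q',f')$ is a local $k$-algebra homomorphism sending $f$ to $f'$. Call $(Q,f)$ \emph{smooth} if $f\notin\m^2$. We work in the $\infty$-category of spectra.

\subsection{Real and complex topological $K$-theory}

Set $\Gamma=\operatorname{Gal}(\C/k)$. It acts on $\C^n$ and on $S^1\subseteq\C$ by conjugation. For a pair $(Y,Y')$ of $\Gamma$-spaces, $\KK(Y,Y')$ is the spectrum whose $i$th homotopy group $\KK_i(Y,Y')$ is $KU^{-i}(Y,Y')$ if $k=\C$, and $KR^{-i}(Y,Y')$ if $k=\R$ (see \cite{Ati}). We use the representable theories. The following well-known lemma reduces several real statements to complex ones.

\begin{lem}\label{eta}
For a $KO$-module $M$, set $M_\C=M\otimes_{KO}KU$.
\begin{itemize}
\item[(a)] If $M_\C$ is zero, or has finitely generated homotopy groups, the same is true of $M$.
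\item[(b)] The kernel of $\pi_iM\to\pi_iM_\C$ is killed by $2$.
\item[(c)] The natural map $KR(Y,Y')_\C\to KU(Y,Y')$ is an equivalence.
\end{itemize}
\end{lem}

\begin{proof}
Recall that $KU\simeq KO/\eta$, and that $2\eta=\eta^3=0$ in $\pi_*KO$. Thus $M$ is a retract of $M/\eta^3$, which is built from three shifts of $M_\C$. This gives (a), and (b) follows from $2\eta=0$. Both sides of (c) turn homotopy colimits into limits, because $KU$ is a finite $KO$-module. They agree on the two orbits of $\Gamma$.
\end{proof}

\subsection{The spectrum $V(f)$}\label{Vf}

Algebraic power series converge near the origin, and morphisms in $\fL$ induce $\Gamma$-equivariant germs of holomorphic maps. So $V$ is a functor from $\fL$ to spectra.

Set $B^*=B\setminus f^{-1}(0)$. The projection $E_f\to B^*$ is a bundle of open half-circles. It is an equivariant homotopy equivalence, with inverse $x\mapsto(x,f(x)/|f(x)|)$. If $(Q,f)$ is smooth, we may take $f$ as a coordinate and $B$ to be a polydisk. Then $E_f\to B\times S^1$ is an equivalence. Hence
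\begin{equation}\label{vanish}
V(f)=0\quad\text{if $(Q,f)$ is smooth.}
\end{equation}

In general we may take $B$ to be a \emph{Milnor tube} $\{|x|<\epsilon,\ |f|<\delta\}$, with $0<\delta\ll\epsilon\ll1$. By the fibration theorem of Milnor and L\^e (\cite{Dim} Chapter 3, \S1), $B$ is contractible and $f\colon B^*\to D^*$ is a fiber bundle over a punctured disk. Its fiber $F$ has the homotopy type of a finite complex, and shrinking the tube does not change any of these homotopy types. By Lemma~\ref{eta}, the colimit defining $V(f)$ is therefore attained on any Milnor tube. From now on, $\KK(B)$, $\KK(B^*)$ and $\KK(B,B^*)$ denote the corresponding colimits, which are also functors on $\fL$.

When $k=\R$, the fibers $F_\pm$ over $\pm\delta/2$ are stable under conjugation. Their fixed points are the positive and negative real Milnor fibers.

\begin{prop}\label{milnor}
The groups $V_i(f)$ are finitely generated. If $k=\C$ and $T$ is the monodromy, there is an exact sequence
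$$\cdots\to V_i(f)\to KU^{-i}(B,F)\xrightarrow{T-1}KU^{-i}(B,F)\to V_{i-1}(f)\to\cdots.$$
If $k=\R$, there is an exact sequence
$$\cdots\to V_i(f)\to KR^{-i}(B,F_+)\oplus KR^{-i}(B,F_-)\to KU^{-i}(B,F)\to V_{i-1}(f)\to\cdots.$$
\end{prop}

\begin{proof}
The projection $E_f\to S^1$ is a fiber bundle with monodromy $T$. Its fiber over $\theta$ is the preimage in $B$ of a half-disk, which is homotopy equivalent to $F$. The first sequence is the Wang sequence.

For the second, cover $S^1$ by the invariant arcs $S^1\setminus\{\mp1\}$. By Lemma~\ref{eta}, the $KR$-theory of $(B\times S^1,E_f)$ over these arcs is that of $(B,F_\pm)$. Their intersection consists of two arcs exchanged by $\Gamma$, so it contributes $KU^*(B,F)$. Now apply Mayer-Vietoris.

Finite generation follows from the first sequence and Lemma~\ref{eta}.
\end{proof}

If $\Re(\bar\theta(f(x)+g(y)))>0$, then one of the two summands is positive. So $(x,y,\theta)\mapsto((x,\theta),(y,\theta))$ is a map of pairs
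$$(B\times B'\times S^1,E_{f\oplus g})\to(B\times S^1,E_f)\times(B'\times S^1,E_g).$$
Pulling back the cross product along it gives a pairing
\begin{equation}\label{pairing}
V(f)\otimes V(g)\to V(f\oplus g),
\end{equation}
natural on $\fL\times\fL$.

\subsection{An Atiyah-Bott-Shapiro map of spectra}

Let $G(f)$ be the $K$-theory of perfect complexes of $Q$-modules supported on $f=0$. By d\'evissage, $G(f)\simeq K(\DD(R))$. The localization theorem and Theorem~\ref{fold} give fiber sequences of functors on $\fL$:
\begin{equation}\label{seqs}
G(f)\to K(Q)\to K(Q[1/f]),\qquad K(Q/f)\to G(f)\to K(\MF(f)).
\end{equation}
All of these spectra are connective. The second sequence needs no correction in degree zero, since $\Perf(R)$ is thick and we do not idempotent complete the quotient. By Section~\ref{mf}, the map $G\to K(\MF)$ is compatible with external products.

For smooth quasi-projective $k$-varieties $Y$, there is a natural multiplicative map $K(Y)\to\KK(Y(\C))$. It has a version with supports, which sends a complex of vector bundles to its difference class (\cite{KW} Sections 1--2). Now $Q$ is the filtered colimit of the coordinate rings of the affine \'etale neighborhoods $Y$ of the origin, and any sufficiently small $B$ lifts canonically to $Y(\C)$. So we obtain a map from the first sequence in \eqref{seqs} to
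$$\KK(B,B^*)\to\KK(B)\to\KK(B^*).$$
Composing with pullback along $(B\times S^1,E_f)\to(B,B^*)$ gives a natural transformation
$$\rho\colon G(f)\to V(f).$$
It carries external products to \eqref{pairing}, since both are restrictions of the cross product.

\begin{lem}\label{kan}
Let $W$ be a functor from $\fL$ to spectra that vanishes on smooth pairs. Then the spectrum of natural transformations from $(Q,f)\mapsto K(Q/f)$ to $W$ is zero.
\end{lem}

\begin{proof}
For $j\ge0$, the smooth pair $(k\langle t,z_1,\dots,z_j\rangle,t)$ corepresents the functor $H_j(Q,f)=\m^{\times j}$. Let $\fA$ be the smallest class of functors from $\fL$ to spaces that contains the $H_j$ and is closed under homotopy colimits. Since $H_0$ is the final object and $H_i\times H_j=H_{i+j}$, the class $\fA$ is closed under finite products. By the Yoneda lemma, $\map(\Sigma^\infty_+H_j,W)=0$. Hence $\map(\Sigma^\infty_+A,W)=0$ for all $A\in\fA$.

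The set-valued functor $Q=k\times\m$ lies in $\fA$. The additive group $Q$ acts on $\m$ by $a\cdot z=z+af$. The action is free, because $f$ is a non-zero-divisor. So $\m/fQ$ is the realization of the bar construction $[p]\mapsto Q^{\times p}\times\m$, and lies in $\fA$. As set-valued functors,
$$\GL_N(Q/f)\cong\GL_N(k)\times(\m/fQ)^{\times N^2},$$
so $\GL_N(Q/f)\in\fA$. Another bar construction shows that $M=\coprod_NB\GL_N(Q/f)$ lies in $\fA$.

Since $Q/f$ is local, $M$ is the $E_\infty$-monoid of finite projective $Q/f$-modules. Its iterated bar constructions $B^jM$ are colimits of finite powers of $M$, so they lie in $\fA$. Finally,
$$K(Q/f)=\colim_j\ \Sigma^{-j}\Sigma^\infty B^jM,$$
and the lemma follows.
\end{proof}

\begin{thm}\label{phi}
There is a natural transformation $\phi\colon K(\MF)\to V$ on $\fL$, unique up to homotopy, whose composite with $G\to K(\MF)$ is $\rho$. It has the following properties.
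\begin{itemize}
\item[(a)] $\phi_f[P]$ is the difference class of $d_1\colon P_1\to P_0$ on $(B\times S^1,E_f)$.
\item[(b)] $\phi$ carries the tensor product $K(\MF(f))\otimes K(\MF(g))\to K(\MF(f\oplus g))$ to the pairing \eqref{pairing}, as maps of spectra up to homotopy.
\item[(c)] $\phi$ commutes with extension of scalars from $\R$ to $\C$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{kan} and \eqref{seqs}, restriction
\begin{equation}\label{univ}
\map(K(\MF),W)\to\map(G,W)
\end{equation}
is an equivalence whenever $W$ vanishes on smooth pairs. By \eqref{vanish} we may take $W=V$, which gives existence and uniqueness. Part (a) is the description of $\rho$ in degree zero. For (c), apply \eqref{univ} on the real category $\fL$ with $W(Q,f)=V(Q\otimes_\R\C,f)$.

For (b), put $W(f,g)=V(f\oplus g)$. It vanishes if either $f$ or $g$ is smooth, because $f\oplus g$ is then smooth. So for any functor $H$ from $\fL$ to spectra, the functor $f\mapsto\map(H,W(f,-))$ vanishes on smooth pairs, and likewise with the variables exchanged. Applying \eqref{univ} in each variable, we see that
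$$\map(K(\MF)\boxtimes K(\MF),W)\to\map(G\boxtimes G,W)$$
is an equivalence, where $(H\boxtimes H')(f,g)=H(f)\otimes H'(g)$. The two maps compared in (b) agree on $G\boxtimes G$, because $\rho$ and $G\to K(\MF)$ are multiplicative. Hence they agree.
\end{proof}

Restricting $\phi_f[P]$ to the Milnor fiber over one value of $\theta$, and then to real points if $k=\R$, gives the class that Brown assigns to $P$. This is the sense in which $\phi_f$ refines his homomorphism.

\subsection{Bott periodicity for $V(f)$}

Let $q$ be admissible of rank $r$, in the diagonal form of Section~\ref{periodicity}. For each $\theta\in S^1$, the real quadratic form $\Re(\bar\theta q)$ on $\C^r$ gives an orthogonal decomposition $\C^r=N_\theta^+\oplus N_\theta^-$ in which
$$\Re(\bar\theta q(y_++y_-))=|y_+|^2-|y_-|^2 .$$
The spaces $N^+_\theta$ form a real vector bundle $N^+$ of rank $r$ over $S^1$. Scaling $y_-$ to zero retracts $(\C^r\times S^1,E_q)$ onto $(N^+,N^+\setminus0)$. Set
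$$\beta_q=\phi_q[X_q]\in V_0(q)=\KK_0(N^+,N^+\setminus0).$$

\begin{prop}\label{bott}
The complexification of $\beta_q$ restricts to a Bott generator on every fiber of $N^+$. For every $f$, multiplication by $\beta_q$ is an equivalence $V(f)\to V(f\oplus q)$.
\end{prop}

\begin{proof}
By Lemma~\ref{eta} we may assume $k=\C$ and $q=\sum y_j^2$. Then $N_1^+=\R^r$. On this fiber, $\beta_q$ is the difference class of Clifford multiplication on the irreducible graded module $S$. It generates $\widetilde{KU}{}^0(S^r)$ by \cite{ABS} Theorem 11.5. Since $S^1$ is connected, $\beta_q$ is a Thom class for $N^+$.

Choose $s>0$, and then $B$ so small that $|f|<s^2$ on $B$. Let $B'\subseteq\C^r$ be the open ball of radius $2s$. Such products $B\times B'$ are cofinal among neighborhoods of the origin. Put $Z=B\times B'\times S^1$ and $u=\Re(\bar\theta f(x))$. Inside $Z$ we have
$$E_{f\oplus q}=\{u+|y_+|^2-|y_-|^2>0\}\ \subseteq\ E':=\{u>0\}\cup\{|y_+|>|y_-|\}.$$
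Multiplication by $\beta_q$ is the composite
$$\KK(B\times S^1,E_f)\to\KK(Z,E')\to\KK(Z,E_{f\oplus q}).$$
Scaling $y_-$ to zero preserves $Z$, $E'$ and $E_{f\oplus q}$, so we may restrict to the locus $y_-=0$. The first map is then the Thom isomorphism.

For the second map, we must compare the open sets
$$\{u>0\}\cup\{y_+\ne0,\ u+|y_+|^2>0\}\quad\subseteq\quad\{u>0\}\cup\{y_+\ne0\}.$$
In both unions the first member is the same, and so is the intersection of the two members. Since $|u|<s^2$, both second members retract radially onto $\{|y_+|=s\}$. By Mayer-Vietoris, the second map is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Define the Bott map to be multiplication by $\beta_q$. The square commutes by Theorem~\ref{phi}(b). The vertical maps are equivalences by Theorem~\ref{knorrer} and Proposition~\ref{bott}.
\end{proof}

\begin{exm}
Let $k=\R$. If $q=y_1^2-y_2^2$, then $N_{\pm1}^+\cong\R\oplus i\R$. Over $\theta=\pm1$, the Bott map is therefore Atiyah's $(1,1)$-periodicity. If $q=-y_1^2-\dots-y_8^2$, then $N_{-1}^+=\R^8$. Over $\theta=-1$, the Bott map is the $8$-fold periodicity.
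\end{exm}

\begin{rem}
Restricting Theorem~\ref{thmA} to one fiber, and to real points if $k=\R$, gives Theorem~\ref{brown} for every nonzero polynomial vanishing at the origin, even when the real Milnor fiber is empty. In place of Brown's Sebastiani-Thom map one uses the restriction of \eqref{pairing}. The two agree whenever his is defined. Indeed, his map inverts pullback along an equivalence obtained from the product of two cone contractions by changing the cone parameters. Linear interpolation of these parameters is a homotopy of maps of pairs into the product of the half-plane pairs.
\end{rem}

\section{The kernel and image of $\phi_f$}\label{ch3}

\subsection{Finite coefficients}

We write $M/m$ for the cofiber of multiplication by $m$ on a spectrum $M$. We use two published results.

\begin{thm}[\cite{Gab}]\label{gabber}
If $A$ is a henselian local $k$-algebra with residue field $k$, then $K(k)/m\to K(A)/m$ is an equivalence.
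\end{thm}

\begin{thm}[Quillen-Lichtenbaum]\label{QL}
If $Y$ is a smooth quasi-projective $k$-variety of dimension $n$, then $K_i(Y;\Z/m)\to\KK_i(Y(\C);\Z/m)$ is bijective for $i\ge n-1$ and injective for $i=n-2$.
\end{thm}

Theorem~\ref{QL} rests on the Rost-Voevodsky theorem. See \cite{PW} Theorem 4.1 for $k=\C$. For $k=\R$, see \cite{KSW} Theorem 3.1, which builds on \cite{KW} and \cite{RO}. We need a local version.

\begin{lem}\label{local}
The map $K_i(Q[1/f];\Z/m)\to\KK_i(B^*;\Z/m)$ is bijective for $i\ge n-1$ and injective for $i=n-2$.
\end{lem}

\begin{proof}
Let $Y$ range over the affine \'etale neighborhoods of the origin on which $f$ is defined, and let $Y_f\subseteq Y$ be the locus $f\ne0$. We have $K(Q[1/f])=\colim K(Y_f)$. By Theorem~\ref{QL}, it suffices to show that
$$\colim_Y\KK(Y_f(\C))/m\to\KK(B^*)/m$$
is an equivalence. By Lemma~\ref{eta} and the equality $\R\langle x\rangle\otimes_\R\C=\C\langle x\rangle$, we may assume $k=\C$.

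All of the spaces involved have dimension at most $2n$. So the Atiyah-Hirzebruch spectral sequence reduces us to the map
$$\colim_YH^*(Y_f(\C);\Z/m)\to H^*(B^*;\Z/m).$$
Let $j\colon Y_f\to Y$ be the inclusion. The source is the stalk at the origin of $Rj_*\Z/m$ in the \'etale topology, and the target is its stalk in the classical topology. They agree by Artin's comparison theorem (\cite{SGA} Expos\'e XVI, Th\'eor\`eme 4.1).
\end{proof}

Set $L=k\langle t\rangle[1/t]$. The morphism $(k\langle t\rangle,t)\to(Q,f)$ in $\fL$ induces $L\to Q[1/f]$ and $f\colon B^*\to D^*$.

\begin{prop}\label{square}
There is a commutative square
$$\xymatrix{
\fib\big(K(L)\to K(Q[1/f])\big)\ar[r]\ar[d] & K(\MF(f))\ar[d]^{\phi_f}\\
\fib\big(\KK(D^*)\to\KK(B^*)\big)\ar[r] & V(f)
}$$
in which the bottom map is an equivalence and the top map is an equivalence modulo every $m$. The top map is equivariant for automorphisms of the field $k$ that fix the coefficients of $f$.
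\end{prop}

\begin{proof}
The boundary maps give natural transformations
$$\Sigma^{-1}K(Q[1/f])\to G(f)\to K(\MF(f)),\qquad\Sigma^{-1}\KK(B^*)\to\KK(B,B^*)\to V(f),$$
which are compatible with $\phi$. Both targets vanish on $(k\langle t\rangle,t)$. Taking cofibers along $(k\langle t\rangle,t)\to(Q,f)$ gives the square. Its top row involves only ring-theoretic constructions, which gives the equivariance.

It remains to check that this morphism induces an equivalence on the fibers of the two composites above, modulo $m$ in the first case. By \eqref{seqs}, the fiber of the first is an extension of $K(Q/f)$ by $\Sigma^{-1}K(Q)$. So Theorem~\ref{gabber} applies. Since $E_f\simeq B^*$, the fiber of the second is an extension of $\fib(\KK(B)\to\KK(B\times S^1))$ by $\Sigma^{-1}\KK(B)$. Here $B$ may be replaced by the origin, so these spectra do not depend on $(Q,f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}, except for the last sentence]
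With $\Z/m$ coefficients, Proposition~\ref{square} gives an exact sequence
\begin{equation}\label{les}
K_{i+1}(L)\to K_{i+1}(Q[1/f])\to K_i(\MF(f))\to K_i(L)\to K_i(Q[1/f]),
\end{equation}
which maps to its topological counterpart. By Lemma~\ref{local} for $n=1$, the comparison map for $L$ is bijective in degrees $\ge0$. Lemma~\ref{local} and the five lemma now give the stated range. Injectivity in negative degrees is automatic.

In particular, $\fib(\phi_f)/\ell$ is bounded above, and hence $K(1)$-acyclic. Since $V(f)$ is a $KO$-module, its $K(1)$-localization is its $\ell$-completion.
\end{proof}

\subsection{Integer coefficients}

\begin{proof}[Proof of Theorem~\ref{thmC}(a)]
Set $\Lambda=\fib(\phi_f)$, and let $i\ge\max(n-3,0)$. By Theorem~\ref{thmB}, $\pi_i(\Lambda/m)=0$ for all $m$. So $\pi_i\Lambda$ is divisible and $\pi_{i-1}\Lambda$ is torsion free. The kernel of $\phi_f$ in degree $i$ is a quotient of the former, and the cokernel embeds in the latter. The kernel contains every divisible subgroup, because $V_i(f)$ is finitely generated.

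Suppose $n\le2$. Then $R$ has finitely many prime ideals, so $K_0(\MF(f))$ is finitely generated. The isomorphism $K_0(\MF(f))/m\to V_0(f;\Z/m)$ factors through the subgroup $V_0(f)/m$. Thus $K_0(\MF(f))\to V_0(f)$ is a map of finitely generated groups that is bijective modulo every $m$. It is therefore bijective.
\end{proof}

Part (b) is proved by a weight argument. Fix an odd prime $\ell$.

\begin{lem}\label{weights}
Let $k=\C$, and let $k_0\subseteq\C$ be a finitely generated field over which $f$ is defined. There is an automorphism $\sigma$ of $\C$ over $k_0$ that does not have the eigenvalue $1$ on $H^p_{\textup{\'et}}(\Spec Q[1/f],\Q_\ell(w))$ or on $H^p_{\textup{\'et}}(\Spec L,\Q_\ell(w))$ whenever $w>p$.
\end{lem}

\begin{proof}
Choose an \'etale neighborhood $Y$ on which $f$ is defined. Choose a resolution $\pi\colon\widetilde Y\to Y$ that is an isomorphism over $Y_f$, and such that the preimage of $\{f=0\}$ is a simple normal crossings divisor $\bigcup\Delta_\alpha$. After enlarging $k_0$, all of these data are defined over $k_0$. For a set of indices $I$, let $Z_I$ be the proper variety $\pi^{-1}(0)\cap\bigcap_{\alpha\in I}\Delta_\alpha$. Purity and proper base change give an equivariant spectral sequence
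$$E_2^{a,b}=\bigoplus_{|I|=b}H^a_{\textup{\'et}}(Z_I,\Q_\ell)(-b)\ \Longrightarrow\ H^{a+b}_{\textup{\'et}}(\Spec Q[1/f],\Q_\ell).$$

Spread the $Z_I$ out over a finitely generated $\Z[1/\ell]$-algebra with fraction field $k_0$, so that their cohomology sheaves are lisse. Choose a closed point, with residue field of order $N$. Let $\sigma$ be an extension to $\C$ of a geometric Frobenius element at this point. Then $\sigma$ acts on $\Q_\ell(-1)$ by $N$. By \cite{Del} Corollaire 3.3.4, its eigenvalues on $H^a_{\textup{\'et}}(Z_I,\Q_\ell)$ are algebraic numbers of absolute value at most $N^{a/2}$. So its eigenvalues on $H^p_{\textup{\'et}}(\Spec Q[1/f],\Q_\ell(w))$ have absolute value at most $N^{p-w}$, which is less than $1$ if $w>p$.

The same bound holds for $L$, whose nonzero cohomology groups are $H^0=\Q_\ell$ and $H^1=\Q_\ell(-1)$.
\end{proof}

\begin{prop}\label{torsion}
If $i\ge n$, the image of $K_i(\MF(f))\to V_i(f)$ is finite.
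\end{prop}

\begin{proof}
By Theorem~\ref{phi}(c) and Lemma~\ref{eta}(b), we may assume $k=\C$. If $n=1$, then $B^*\to D^*$ is a rational homology equivalence, and $V_i(f)$ is finite. So assume $n\ge2$.

Let $\alpha\in K_i(\MF(f))$. The ring $Q$ is the filtered union of the rings $k_0\langle x\rangle$ with $k_0$ finitely generated. Hence $f$ and $\alpha$ are defined over some such $k_0$. Choose $\sigma$ as in Lemma~\ref{weights}; it fixes $\alpha$. Write $\widehat K_j(-)=\pi_jL_{K(1)}K(-)\otimes\Q$. By Theorem~\ref{thmB},
$$\widehat K_i(\MF(f))=V_i(f)\otimes\Q_\ell .$$
It therefore suffices to show that $\sigma$ does not have the eigenvalue $1$ on this space.

Proposition~\ref{square} gives an equivariant exact sequence
$$\widehat K_{i+1}(Q[1/f])\to\widehat K_i(\MF(f))\to\widehat K_i(L).$$
For $A=Q[1/f]$ or $A=L$, we use Thomason's descent spectral sequence \cite{Tho}
$$H^p_{\textup{\'et}}(\Spec A,\Z/\ell^\nu(w))\Longrightarrow\pi_{2w-p}\big(L_{K(1)}K(A)/\ell^\nu\big).$$
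Its terms are finite, so we may pass to the limit over $\nu$. Thus $\widehat K_j(A)$ has a finite equivariant filtration whose graded pieces are subquotients of the groups $H^p_{\textup{\'et}}(\Spec A,\Q_\ell(w))$ with $2w-p=j$.

These groups vanish for $p>n$ when $A=Q[1/f]$, since $\Spec A$ is a limit of affine $n$-folds. Likewise they vanish for $p>1$ when $A=L$. As $i+1>n$ and $i>1$, only terms with $j>p$ contribute to the two outer groups of the exact sequence. For such terms $w>p$, so Lemma~\ref{weights} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(b), except for the last sentence]
Let $i\ge n$. The image of $\phi_f$ is finite and its cokernel is torsion free, so the image is the torsion subgroup of $V_i(f)$. By part (a), $K_i(\MF(f))$ is the sum of a finite group and a divisible group. Hence it is the sum of its torsion subgroup and a $\Q$-vector space.

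The same holds in degree $i+1$, so $K_{i+1}(\MF(f))\otimes\Q/\Z=0$. By the universal coefficient sequence, the torsion subgroup of $K_i(\MF(f))$ is $K_{i+1}(\MF(f);\Q/\Z)$. This equals $V_{i+1}(f;\Q/\Z)$ by Theorem~\ref{thmB}.
\end{proof}

\begin{exm}
Let $f$ be a complex isolated singularity, so that $F$ is homotopy equivalent to a wedge of $(n-1)$-spheres. Consider $T-1$ acting on $\widetilde H^{n-1}(F;\Q/\Z)$. By Proposition~\ref{milnor}, for $i\ge n$ the torsion subgroup of $K_i(\MF(f))$ is the cokernel of this operator if $i-n$ is even, and its kernel if $i-n$ is odd.
\end{exm}

\subsection{Optimality of the bounds}

We first prove the last sentence of Theorem~\ref{thmC}. Let $f=x_1\cdots x_n$ with $n\ge2$, so that $B^*$ is homotopy equivalent to an $n$-torus. The symbol $\{x_1,\dots,x_n\}\in K_n(Q[1/f])$ has a nonzero Chern character in $H^n(B^*;\Q)$. So no nonzero multiple of its image in $\KK_n(B^*)$ comes from $\KK_n(D^*)$. By Proposition~\ref{square}, its boundary in $K_{n-1}(\MF(f))$ maps to an element of infinite order in $V_{n-1}(f)$. In particular $K_{n-1}(\MF(f))$ surjects onto $\Z$, and both assertions of Theorem~\ref{thmC}(b) fail in this degree.

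The next result completes the proof of Theorem~\ref{thmB}.

\begin{prop}\label{sharp}
Let $n\ge3$. Put $z_1=x_1+\sqrt{-1}\,x_2$, $z_2=x_1-\sqrt{-1}\,x_2$, and $z_j=x_j$ for $j\ge3$. The polynomial
$$f=z_1\cdots z_n+z_1^{n+1}+\dots+z_n^{n+1}\in\R[x_1,\dots,x_n]$$
has an isolated singularity at the origin of $\C^n$. For $k=\R$ and for $k=\C$, the map
$$K_{n-3}(\MF(f);\Z/\ell)\to V_{n-3}(f;\Z/\ell)$$
fails to be surjective for all but finitely many primes $\ell$.
\end{prop}

\begin{proof}
At a critical point, $(n+1)z_j^{n+1}=-z_1\cdots z_n$ for all $j$. So either $z=0$ or $|z_1\cdots z_n|=(n+1)^{-n}$. Thus the singularity is isolated.

By \eqref{les} and the four lemma, it suffices to show that
\begin{equation}\label{notonto}
K_{n-2}(Q[1/f];\Z/\ell)\to\KK_{n-2}(B^*;\Z/\ell)
\end{equation}
is not surjective for almost all $\ell$. First let $k=\C$. Put $g=y_1\cdots y_n$, and define $\psi\colon\C^n\to\C^n$ by $z_j=gy_j$. Then
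$$\psi^*f=g^{n+1}\Big(1+\sum_jy_j^{n+1}\Big).$$
So $\psi$ induces a homomorphism $Q[1/f]\to\C\langle y\rangle[1/g]$, and it maps a small torus $\mathbb T=\{|y_1|=\dots=|y_n|=\epsilon\}$ into $B^*$.

The ring $KU^*(\mathbb T)$ is an exterior algebra over $\Z[\beta^{\pm1}]$ on the classes $[y_j]\in KU^{-1}(\mathbb T)$ of the units $y_j$. Here $\beta\in\pi_2KU$ is the Bott element. Define
$$\tau\colon KU^{2-n}(B^*)\to\Z$$
by letting $\tau(\xi)$ be the coefficient of $\beta^{-1}[y_1]\cdots[y_n]$ in $\psi^*\xi$. Define $\tau$ with $\Z/\ell$ coefficients in the same way.

The map $\tau$ is nonzero. Indeed, $\omega=dz_1\wedge\dots\wedge dz_n/f$ is a closed form on $B^*$, and
$$\int_{\mathbb T}\psi^*\omega=(n+1)\int_{\mathbb T}\frac{dy_1\wedge\dots\wedge dy_n}{g\,(1+\sum y_j^{n+1})}=(n+1)(2\pi\sqrt{-1})^n .$$
So $H^n(B^*;\Q)\to H^n(\mathbb T;\Q)$ is onto. The Chern character isomorphism then provides a class $\xi$ with $\tau(\xi)\ne0$.

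On the other hand, $\tau$ vanishes on the image of \eqref{notonto}. To see this, apply localization and d\'evissage to the variables $y_j$ one at a time. Homotopy invariance and Theorem~\ref{gabber} show that $K(\C[y_1^{\pm1},\dots,y_n^{\pm1}])\to K(\C\langle y\rangle[1/g])$ is an equivalence modulo $\ell$. By the fundamental theorem of $K$-theory,
$$K_{n-2}(\C\langle y\rangle[1/g];\Z/\ell)=\bigoplus_{I\subseteq\{1,\dots,n\}}K_{n-2-|I|}(\C;\Z/\ell)\cdot\prod_{j\in I}\{y_j\}.$$
The summand with $|I|=n$ is zero, and the other summands contribute nothing to $\tau$. Hence the reduction of $\xi$ is not in the image of \eqref{notonto} when $\ell\nmid\tau(\xi)$.

Now let $k=\R$. In the coordinates $z$, conjugation is $z\mapsto(\bar z_2,\bar z_1,\bar z_3,\dots,\bar z_n)$. The map $\psi$ is equivariant if we use the same formula for $y$. The induced involution $c$ of $KU^*(\mathbb T)$ exchanges $[y_1]$ and $[y_2]$, fixes the other $[y_j]$, and sends $\beta$ to $-\beta$. So it fixes $\beta^{-1}[y_1]\cdots[y_n]$, and $\tau(c\xi)=\tau(\xi)$.

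The realification of $\xi$ is a class in $KR^{2-n}(B^*)$ whose complexification is $\xi+c\xi$. The value of $\tau$ on the latter is $2\tau(\xi)$. By the complex case, the reduction of this class is not in the image of \eqref{notonto} when $\ell\nmid2\tau(\xi)$.
\end{proof}

\end{document}
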